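# Pivot and Loop Complementation as Permutations of Cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brijder and Hoogeboom that pivot and loop complementation generate one copy of $S_3$ for each vertex, and of the resulting normal form for set systems and graphs. Every set system is a symmetric difference of subcubes of the Boolean cube. In a subcube each vertex is out, in, or free, and the two operations are two transpositions of these three states. A single parity count connects this description with graphs. No determinant identity is needed, and the normal form is obtained for all square matrices over $\mathbb F_2$.

## 1. Introduction

Tucker's principal pivot transform (pivot for short) exchanges some inputs of a linear map with the corresponding outputs [13]. On graphs with loops allowed, regarded as symmetric matrices over $\mathbb F_2$, it is generated by local and edge complementation [7]. Bouchet [2] observed that it acts by symmetric difference on the index sets of the nonsingular principal submatrices. In that form it makes sense for every set system.

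Brijder and Hoogeboom [4] extended loop complementation to set systems as well. Their main theorem is that, on a ground set $V$, the two operations generate the group $(S_3)^V$. In particular ${+}X{*}X{+}X={*}X{+}X{*}X$, and every sequence of operations has a normal form ${+}X{*}Y{+}Z$ with $X\subseteq Y$, on set systems as well as on graphs. The theorem has become a basic tool, e.g., in relating delta-matroids to embedded graphs [5].

The proof in [4] represents the operations by elements of $\mathrm{GL}_2(\mathbb F_2)$ and reaches graphs through determinant identities. The same group acts by column operations in the work of Traldi [12] and of Yu, Hao and Liu [14], which concerns matrices rather than arbitrary set systems. The theorem can also be derived from the action of $\mathrm{SL}_2^{\,n}$ on multiaffine polynomials and principal minors, see [1, Section 2] and, over $\mathbb F_2$, [6].

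In this paper we prove the theorem from two observations. First, the operations permute subcubes in an evident way (Lemma 2). Second, the set system of a matrix $A$ is a sum of subcubes, one for each pair $(x,Ax)$ (Theorem 8).

The ingredients have precedents. Transforming the literals in an exclusive-or sum of products, which is what Lemma 2 amounts to, is a technique of Sasao [11] and Koda [9] in logic design. The pairs $(x,Ax)$ underlie Tucker's definition and Bouchet's isotropic systems [3], and they are used in [4, Theorem 16] for a second proof of the above identity on matrices. The count in Theorem 8 is a variant of Ryser's formula for the permanent [10], taken modulo 2. Our contribution is to combine these ideas into one argument for both set systems and matrices. None of the cited results is used in the proofs.

## 2. Notation and Terminology

We fix a finite set $V$. A *set system* is a family of subsets of $V$. The *sum* $M\oplus N$ of two set systems is their symmetric difference. Thus a set belongs to a sum of set systems iff it belongs to an odd number of the summands. Symmetric difference of subsets of $V$ is also denoted by $\oplus$.

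Vectors and matrices are over $\mathbb F_2$ and indexed by $V$. We write $A[X]$ for the principal submatrix of $A$ on $X\subseteq V$, and the empty matrix counts as nonsingular. The set system of $A$ is
$$\mathcal M_A=\{F\subseteq V\mid A[F]\text{ is nonsingular}\}.$$

Operations and permutations are written on the right and composed from left to right.

## 3. Pivot and Loop Complementation

We recall the operations in the three settings of [4].

**Matrices.** The *loop complementation* $A+X$ adds $1$ to the diagonal entries indexed by $X$. The *pivot* $A*X$ is defined iff $P=A[X]$ is nonsingular, and then
$$A=\begin{pmatrix}P&Q\\R&S\end{pmatrix},\qquad A*X=\begin{pmatrix}P^{-1}&P^{-1}Q\\RP^{-1}&S+RP^{-1}Q\end{pmatrix}.$$
By a *sequence* we mean a finite sequence of operations ${*}X$ and ${+}X$, where $X$ may vary. It is *applicable* to $A$ if each step is defined in turn.

**Set systems.** For $v\in V$ let
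$$M*v=\{F\oplus\{v\}\mid F\in M\},\qquad M+v=M\oplus\{F\cup\{v\}\mid F\in M,\ v\notin F\}.$$
We obtain $M*X$ and $M+X$ by applying these operations to the elements of $X$ in some fixed order. By Theorem 4 below, the order is irrelevant. It is immediate from the definitions that both operations, and hence all sequences $\varphi$, are *additive*:
$$(M\oplus N)\varphi=M\varphi\oplus N\varphi .$$

**Graphs.** A *graph* is a symmetric matrix, with the diagonal recording the loops. The formulas above show that both operations preserve symmetry. Local and edge complementation are the pivots on a looped vertex and on an edge between two unlooped vertices, respectively. Results on matrices therefore include these operations.

## 4. Cubes

We first apply the operations to set systems that are described one vertex at a time.

**Definition 1.** A *word* $w$ assigns to each vertex one of the letters $\mathsf{out}$, $\mathsf{in}$, $\mathsf{free}$. Its *cube* $[w]$ consists of the subsets of $V$ that contain every vertex marked $\mathsf{in}$ and no vertex marked $\mathsf{out}$.

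Distinct words have distinct cubes. Each one-element family $\{F\}$ is a cube, so every set system is a sum of cubes.

**Lemma 2.** *The operations ${*}v$ and ${+}v$ map cubes to cubes and affect only the letter at $v$. On that letter, ${*}v$ is the transposition $(\mathsf{out}\ \mathsf{in})$ and ${+}v$ is the transposition $(\mathsf{out}\ \mathsf{free})$.*

*Proof.* Fix the letters outside $v$. The three choices at $v$ give cubes $C_{\mathsf{out}}$, $C_{\mathsf{in}}$ and $C_{\mathsf{free}}=C_{\mathsf{out}}\oplus C_{\mathsf{in}}$. The operation ${*}v$ exchanges the first two and fixes their sum. The operation ${+}v$ fixes $C_{\mathsf{in}}$ and adds $C_{\mathsf{in}}$ to each of the other two, which exchanges them. ∎

**Example 3.** Let $V=\{p,q\}$ and $M=[\mathsf{out},\mathsf{in}]=\{\{q\}\}$. Then
$$M+p=[\mathsf{free},\mathsf{in}]=\{\{q\},\{p,q\}\},\qquad M+p*q=[\mathsf{free},\mathsf{out}]=\{\varnothing,\{p\}\}.$$

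## 5. Compositions on Set Systems

Let $S_3$ be the group of permutations of the three letters, so that $(S_3)^V$ acts on words position by position. To ${*}X$ we assign the element that is $(\mathsf{out}\ \mathsf{in})$ at each vertex of $X$ and the identity elsewhere. To ${+}X$ we likewise assign $(\mathsf{out}\ \mathsf{free})$ at each vertex of $X$. For a sequence $\varphi$, let $\sigma_\varphi\in(S_3)^V$ be the product of the elements assigned to its steps. By Lemma 2,
$$[w]\varphi=[w\sigma_\varphi]. \tag{1}$$

The main theorem now follows.

**Theorem 4** ([4, Section 4 and Theorem 11]). *Two sequences $\varphi,\psi$ agree on all set systems iff $\sigma_\varphi=\sigma_\psi$. The pivots and loop complementations generate a group, and $\varphi\mapsto\sigma_\varphi$ is an isomorphism from it onto $(S_3)^V$. In particular, ${*}v$ and ${+}v$ are involutions that generate $S_3$, operations on different vertices commute, and for every set system $M$ and $X\subseteq V$,*
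$$M+X*X+X=M*X+X*X.$$

*Proof.* By additivity, two sequences agree on all set systems iff they agree on all cubes. By (1), this holds iff $\sigma_\varphi=\sigma_\psi$. Hence $\varphi\mapsto\sigma_\varphi$ is well defined and injective on the maps induced by sequences, and it respects composition. It is onto because two distinct transpositions generate $S_3$. Both sides of the displayed identity act as $(\mathsf{in}\ \mathsf{free})$ at each vertex of $X$ and trivially elsewhere. ∎

**Theorem 5** (normal form, cf. [4, Theorem 12]). *For every sequence $\varphi$ there are unique $X,Y,Z\subseteq V$ with $X\subseteq Y$ such that $M\varphi=M+X*Y+Z$ for all set systems $M$.*

*Proof.* By Theorem 4 we may treat each vertex $v$ separately. As $X\subseteq Y$, the part ${+}X{*}Y$ acts at $v$ as the identity, as ${*}v$, or as ${+}v{*}v$. These send $\mathsf{in}$, $\mathsf{out}$, and $\mathsf{free}$, respectively, to $\mathsf{in}$. So exactly one of them sends the same letter to $\mathsf{in}$ as $\sigma_\varphi$ does at $v$. It can differ from $\sigma_\varphi$ at $v$ only by a final exchange of $\mathsf{out}$ and $\mathsf{free}$, and this decides whether $v\in Z$. ∎

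The third transposition $(\mathsf{in}\ \mathsf{free})$ is the *dual pivot* $M\mathbin{\bar*}X=M+X*X+X$. Although we do not need them later, the explicit descriptions of $M+X$ and $M\mathbin{\bar*}X$ can also be read off from (1).

**Corollary 6** ([4, Theorems 7 and 18]). *We have $Y\in M+X$ iff an odd number of $F\in M$ satisfy $Y\setminus X\subseteq F\subseteq Y$. We have $Y\in M\mathbin{\bar*}X$ iff an odd number of $F\in M$ satisfy $Y\subseteq F\subseteq Y\cup X$.*

*Proof.* Applied to the cube $\{F\}$, the operation ${+}X$ frees the vertices of $X\setminus F$ and gives $\{Y\mid F\subseteq Y\subseteq F\cup X\}$. The operation $\bar*X$ frees the vertices of $X\cap F$ and gives $\{Y\mid F\setminus X\subseteq Y\subseteq F\}$. Now sum over $F\in M$. ∎

## 6. Matrices and Sums of Cubes

To treat matrices, we write each letter as two bits. The first says whether the vertex may be absent, and the second whether it may be present:
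$$\mathsf{out}=(1,0),\qquad \mathsf{in}=(0,1),\qquad \mathsf{free}=(1,1).$$
We also admit the letter $(0,0)$, and let $S_3$ fix it. A word is now an arbitrary pair $(x,y)$ of vectors, with letter $(x_v,y_v)$ at $v$, and
$$F\in[x,y]\quad\text{iff}\quad x_v=1\text{ for all }v\notin F\ \text{ and }\ y_v=1\text{ for all }v\in F. \tag{2}$$
Equality (1) remains true for words containing $(0,0)$, as both sides are empty. In this notation the two transpositions are
$$*:(a,b)\mapsto(b,a),\qquad +:(a,b)\mapsto(a,a+b).$$

For a set $L$ of words and a sequence $\varphi$, write $L\varphi=\{w\sigma_\varphi\mid w\in L\}$. A matrix $A$ is determined by its set of words
$$L_A=\{(x,Ax)\mid x\in\mathbb F_2^V\}.$$
The next lemma is the familiar exchange property of the pivot, together with its counterpart for loops.

**Lemma 7.** *We have $L_A+X=L_{A+X}$. Moreover, $L_A*X=L_B$ for some matrix $B$ iff $A*X$ is defined, and then $B=A*X$.*

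*Proof.* The vector $(A+X)x$ is obtained from $Ax$ by adding $x_v$ at each $v\in X$. This is the first claim.

For the second, split vectors into their parts on $X$ and on $V\setminus X$. Then $L_A*X$ consists of the words $((y_1,x_2),(x_1,y_2))$ with
$$y_1=Px_1+Qx_2,\qquad y_2=Rx_1+Sx_2 .$$
If $P$ is nonsingular, these equations are equivalent to
$$x_1=P^{-1}y_1+P^{-1}Qx_2,\qquad y_2=RP^{-1}y_1+(S+RP^{-1}Q)x_2,$$
which describe $L_{A*X}$. If $P$ is singular, take $x_2=0$ and $x_1\ne0$ with $Px_1=0$. The resulting word has first vector zero and second vector nonzero, so it lies in no $L_B$. ∎

One count links matrices to set systems.

**Theorem 8.** *For every matrix $A$,*
$$\mathcal M_A=\bigoplus_{w\in L_A}[w].$$

*Proof.* Fix $F\subseteq V$ and count the vectors $x$ with $F\in[x,Ax]$. By (2), the entries of $x$ outside $F$ equal $1$, and the remaining entries must solve the equations $(Ax)_v=1$ for $v\in F$. This linear system has coefficient matrix $A[F]$. If $A[F]$ is nonsingular, there is exactly one solution. Otherwise the solution set is empty or a coset of a nonzero subspace over $\mathbb F_2$, so it has even size. ∎

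**Example 9.** Let $A$ be the graph on $\{p,q\}$ with an edge between $p$ and $q$ and a loop on $p$. The vector $x=0$ gives the empty family. The vectors $(1,0)$, $(0,1)$, $(1,1)$ give
$$[\mathsf{free},\mathsf{in}]=\{\{q\},\{p,q\}\},\qquad[\mathsf{in},\mathsf{out}]=\{\{p\}\},\qquad[\mathsf{out},\mathsf{free}]=\{\varnothing,\{q\}\}.$$
In the sum $\{q\}$ cancels, leaving $\mathcal M_A=\{\varnothing,\{p\},\{p,q\}\}$.

## 7. Consequences for Graphs

We now obtain the results for graphs, including the applicability of the normal form. Symmetry plays no role, so we state them for matrices.

**Theorem 10** (cf. [4, Theorem 8 and Corollary 15]). *Let $\varphi$ be a sequence applicable to a matrix $A$, with normal form ${+}X{*}Y{+}Z$. Then $\mathcal M_{A\varphi}=\mathcal M_A\varphi$. Moreover, the normal form is applicable to $A$, and*
$$A\varphi=A+X*Y+Z.$$

*Proof.* By Lemma 7, $L_{A\varphi}=L_A\varphi$. Since $\sigma_\varphi$ permutes the words, Theorem 8, additivity and (1) give
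$$\mathcal M_A\varphi=\bigoplus_{w\in L_A}[w\sigma_\varphi]=\bigoplus_{w\in L_{A\varphi}}[w]=\mathcal M_{A\varphi}.$$
The sequences ${+}X{*}Y$ and $\varphi{+}Z$ define the same element of $(S_3)^V$. Hence
$$L_{A+X}*Y=L_A\varphi+Z=L_{A\varphi+Z}.$$
By Lemma 7, $A+X*Y$ is defined and equals $A\varphi+Z$. Now apply ${+}Z$. ∎

Sequences that agree on all set systems have the same normal form. They therefore agree on every graph to which both are applicable. Taking $\varphi={*}X{+}X{*}X$, with normal form ${+}X{*}X{+}X$, gives the following.

**Corollary 11** (cf. [4, Corollary 13 and Lemma 14]). *Let $A$ be a matrix, e.g., a graph. If $A*X+X*X$ is defined, then so is $A+X*X+X$, and the two are equal.*

## 8. Discussion

We have shown that pivot and loop complementation permute the three states of a vertex in a cube. For set systems, Lemma 2 takes the place of the calculus of vertex flips in [4], with its $4\times4$ commutation check and the identification of $\mathrm{GL}_2(\mathbb F_2)$ with $S_3$. The two descriptions are related: cubes are the nonzero decomposable tensors of $(\mathbb F_2^2)^{\otimes V}$, the space on which vertex flips act.

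The larger saving is in the passage to graphs. In [4] this takes three separate facts: Tucker's formula for the principal minors of $A*X$, a Laplace expansion for those of $A+X$, and the reconstruction of a graph from its set system. Here Theorem 8 replaces the first two. The third is not needed, which is why the normal form also holds for nonsymmetric matrices, where such a reconstruction is impossible.

The route through $\mathrm{SL}_2^{\,n}$ [1, 8] also treats both operations at once. As presented in [1], it expands $\det(\operatorname{diag}(t_1,\dots,t_n)+A)$ in principal minors and transforms this determinant under fractional linear substitutions. That method has the advantage of working over every field. Over $\mathbb F_2$, the setting of the theorem, it suffices to know that a singular linear system has an even number of solutions.

## References

[1] A. Al Ahmadieh, C. Vinzant, Determinantal representations and the image of the principal minor map, arXiv:2205.05267.

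[2] A. Bouchet, Representability of Δ-matroids, in: Combinatorics (Eger, 1987), Colloq. Math. Soc. János Bolyai 52, North-Holland, 167–182.

[3] A. Bouchet, Graphic presentations of isotropic systems, J. Combin. Theory Ser. B 45 (1988) 58–76.

[4] R. Brijder, H. J. Hoogeboom, The group structure of pivot and loop complementation on graphs and set systems, European J. Combin. 32 (2011) 1353–1367; arXiv:0909.4004.

[5] C. Chun, I. Moffatt, S. D. Noble, R. Rueckriemen, On the interplay between embedded graphs and delta-matroids, Proc. London Math. Soc. 118 (2019) 675–700.

[6] V. Galgano, F. Holweck, Graph states and the variety of principal minors, arXiv:2107.02479.

[7] J. F. Geelen, A generalization of Tutte's characterization of totally unimodular matrices, J. Combin. Theory Ser. B 70 (1997) 101–117.

[8] O. Holtz, B. Sturmfels, Hyperdeterminantal relations among symmetric principal minors, J. Algebra 316 (2007) 634–648.

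[9] N. Koda, A study on the properties of AND-EXOR expressions and their minimization (in Japanese), thesis, Kyushu Institute of Technology, Chapter 4.

[10] H. J. Ryser, Combinatorial Mathematics, Carus Mathematical Monographs 14, Mathematical Association of America, 1963.

[11] T. Sasao, A transformation of multiple-valued input two-valued output functions and its application to simplification of exclusive-or sum-of-products expressions, in: Proc. 21st International Symposium on Multiple-Valued Logic, IEEE, 1991.

[12] L. Traldi, Binary matroids and local complementation, European J. Combin. 45 (2015) 21–40; arXiv:1301.4946.

[13] A. W. Tucker, A combinatorial equivalence of matrices, in: Combinatorial Analysis, Proc. Sympos. Appl. Math. 10, American Mathematical Society, 1960, 129–140.

[14] X. Yu, R.-X. Hao, J. Liu, Partial-twuality polynomials of paired matrices, arXiv:2609.22273.
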